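\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Ad{\operatorname{Ad}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\K}{{\mathcal K}}

\begin{document}

\title[Duality for deformations by Borel cocycles]{An elementary proof of duality for deformations by Borel cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Given a coaction $\delta$ of a locally compact group $G$ on a C$^*$-algebra $A$ and a Borel $2$-cocycle $\omega$ on $G$, Bhowmick, Neshveyev and Sangha defined a deformed algebra $A_\omega$. They proved that its defining generators span a dense subspace and that $A_\omega\otimes K(L^2(G))\cong A\rtimes_\delta\hat G\rtimes_{\hat\delta,\omega}G$. We deduce both results, with the same explicit isomorphism, from one computation with integral kernels. The proof needs no theory of twisted crossed products and no tensor product decomposition theorem. It applies to invariant subspaces of $A$ as well.
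\end{abstract}

\maketitle

\section*{Introduction}

If an algebra $A$ is graded by a discrete group $G$, then rescaling the product of elements of degrees $g$ and $h$ by the value $\omega(g,h)$ of a $2$-cocycle gives another associative algebra. For C$^*$-algebras and locally compact groups the grading becomes a coaction $\delta$. There may then be too few homogeneous elements, and the deformed algebra has to be found indirectly. Rieffel~\cite{Ri} did this for $\R^d$, Kasprzak~\cite{Kas} for abelian groups and continuous cocycles, and Yamashita~\cite{Yam} treated discrete groups. For second countable groups and Borel cocycles a deformation $A_\omega$ was introduced by Bhowmick, Neshveyev and Sangha. Their principal results \cite[Theorems~2.3 and~2.4]{BNS} say that $A_\omega$ is the closed linear span of its generators, and that an explicit unitary conjugates $A\rtimes_\delta\hat G\rtimes_{\hat\delta,\omega}G$ onto $A_\omega\otimes K$, where $K=K(L^2(G))$.

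The proof in \cite{BNS} is short, but it rests on four ingredients:
\begin{itemize}
\item[(a)] a coboundary relating $\bar\omega$ to the cocycle $(g,h)\mapsto\omega(h^{-1},g^{-1})$, used to pass to an auxiliary projective representation that commutes with a twisted fundamental unitary;
\item[(b)] the twisted Stone--von Neumann theorem $C_0(G)\rtimes_\omega G\cong K$;
\item[(c)] the fact that the twisted double crossed product is a C$^*$-algebra whose multiplier algebra contains $C_0(G)\rtimes_\omega G$ nondegenerately;
\item[(d)] the theorem that a C$^*$-algebra with a nondegenerate copy of $K$ in its multiplier algebra has the form $A_1\otimes K$.
\end{itemize}
The later treatments known to us aim at greater generality. Neshveyev and Tuset~\cite{NT} work with quantum groups, and there the analogue of (b) becomes a hypothesis, regularity of the cocycle. Buss and Echterhoff~\cite{BE1,BE2} cover maximal and exotic coactions. Their approach in~\cite{BE2} is built on (d) and obtains (b) from Green's version of the Mackey machine.

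In this note we prove the two theorems from the definitions. We replace (a) and (b) by a single kernel formula, Lemma~\ref{lkernel}, which uses the cocycle identity twice. We do not use (c) and (d) at all. The lemma shows that a certain closed span does not depend on the order of two factors, and this already makes the generators of $A_\omega$ span an algebra. Some such computation is unavoidable, since for $A=\C$ the duality theorem is exactly (b).

Let us say what is borrowed. The unitary, and the idea of using it to exhibit a copy of $K$, are from~\cite{BNS}. Integral kernels are the classical way of proving (b), as is recalled in \cite[Section~2]{NT}. The manipulations with closed spans and slice maps, including the multiplication by compact operators on both sides, belong to the technique of Baaj, Skandalis and Vaes \cite{BS,BSV,V}, also used in~\cite{NT}. Our contribution is to arrange these ideas so that a complete proof, of about the length of the one in~\cite{BNS}, takes none of (a)--(d) as an input.

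\bigskip

\section{Coactions and crossed products}

This section contains the definitions, which agree with those of~\cite{BNS}, and the one standard fact about coactions that we need. All crossed products are reduced.

Let $G$ be a second countable locally compact group with a left Haar measure and modular function $m$. Bounded Borel functions act on $L^2$-spaces by multiplication. The regular representations are $(\lambda_g\xi)(t)=\xi(g^{-1}t)$ and $(\rho_g\xi)(t)=m(g)^{1/2}\xi(tg)$, and $C^*_r(G)$ acts on $L^2(G)$ through~$\lambda$. For $f\in C_0(G)$ put $\Delta(f)(s,t)=f(st)$. Define unitaries on $L^2(G\times G)$ by
$$
(W\xi)(s,t)=\xi(s,s^{-1}t),\qquad (V\xi)(s,t)=m(t)^{1/2}\xi(st,t).
$$
Then $W$ is the multiplier $g\mapsto\lambda_g$ of $C_0(G)\otimes K$, and $W(\lambda_g\otimes1)W^*=\lambda_g\otimes\lambda_g$. The unitary $V$ commutes with $\lambda_g\otimes1$ and satisfies $V(f\otimes1)V^*=\Delta(f)$.

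We write $[X]$ for the norm closed linear span of a set $X$ of operators. For a closed space $S$ of operators, $S\otimes K$ means $[x\otimes k : x\in S,\ k\in K]$. We identify $K^*$ with the space of normal functionals on $B(L^2(G))$. Inside square brackets $\varphi$ always runs through $K^*$.

\medskip

Let $A$ be a C$^*$-algebra, represented faithfully and nondegenerately on a Hilbert space. A coaction of $G$ on $A$ is an injective nondegenerate homomorphism $\delta\colon A\to M(A\otimes C^*_r(G))$ such that
\begin{equation}\label{ecoaction}
(\delta\otimes\iota)\delta(a)=W_{23}(\delta(a)\otimes1)W_{23}^*
\quad\text{and}\quad
[\delta(A)(1\otimes C^*_r(G))]=A\otimes C^*_r(G).
\end{equation}
Call a closed subspace $X\subset A$ \emph{invariant} if $X=[(\iota\otimes\varphi)\delta(X)]$. Slicing the second identity in~\eqref{ecoaction} shows that $A$ itself is invariant.

For $X=A$ the next lemma is the familiar reason why the crossed product
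$$
A\rtimes_\delta\hat G=[\delta(A)(1\otimes C_0(G))]
$$
is a C$^*$-algebra, see \cite{LPRS,BS}. We recall the argument for completeness.

\begin{lemma}\label{lswap}
If $X\subset A$ is invariant, then $[(1\otimes C_0(G))\delta(X)]=[\delta(X)(1\otimes C_0(G))]$.
\end{lemma}

\begin{proof}
The functionals $\varphi(k\,\cdot)$, $k\in K$, span a dense subspace of $K^*$. We also have $[(C_0(G)\otimes K)W]=C_0(G)\otimes K$ and $[(\iota\otimes\varphi)(W^*)]=C_0(G)$. Hence, by invariance and~\eqref{ecoaction},
\begin{align*}
[(1\otimes C_0(G))\delta(X)]
&=[(\iota\otimes\iota\otimes\varphi)((1\otimes C_0(G)\otimes K)W_{23}(\delta(X)\otimes1)W_{23}^*)]\\
&=[(\iota\otimes\iota\otimes\varphi)((1\otimes C_0(G)\otimes K)(\delta(X)\otimes1)W_{23}^*)]\\
&=[(1\otimes C_0(G))\delta(X)(1\otimes C_0(G))].
\end{align*}
Absorbing $W^*$ on the right in the same way, we get the same expression for $[\delta(X)(1\otimes C_0(G))]$.
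\end{proof}

The dual action is the homomorphism $\hat\delta(x)=V_{23}(x\otimes1)V_{23}^*$. It sends $\delta(a)$ to $\delta(a)\otimes1$ and $1\otimes f$ to $1\otimes\Delta(f)$.

\medskip

Let now $\omega\colon G\times G\to\T$ be a Borel $2$-cocycle, not necessarily normalized:
\begin{equation}\label{ecocycle}
\omega(x,y)\omega(xy,z)=\omega(x,yz)\omega(y,z)\quad\text{for all}\quad x,y,z\in G.
\end{equation}
Put $\rho^\omega_g=\omega(\cdot,g)\rho_g$. The reduced twisted group algebra in its right regular representation is the norm closure $R$ of the set of operators $\int_G h(g)\rho^\omega_g\,dg$, $h\in L^1(G)$. Absorbing the factor $m^{1/2}$ into~$h$, we can write
$$
R=[R_h : h\in C_c(G)],\quad\text{where}\quad (R_h\xi)(t)=\int_G h(g)\omega(t,g)\xi(tg)\,dg.
$$
The twisted double crossed product is by definition $[\hat\delta(A\rtimes_\delta\hat G)(1\otimes1\otimes R)]$. In other words,
\begin{equation}\label{edouble}
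A\rtimes_\delta\hat G\rtimes_{\hat\delta,\omega}G=[(\delta(A)\otimes1)(1\otimes C)],
\quad\text{where}\quad C=[\Delta(C_0(G))(1\otimes R)].
\end{equation}
We treat $R$, $C$ and the double crossed product only as closed spaces of operators.

\bigskip

\section{Deformation and duality}

Fix $\delta$ and $\omega$ as above. Put $\tilde\omega(s,t)=\omega(t^{-1},s^{-1})$ and define a homomorphism
$$
\pi\colon A\to M(A\otimes K\otimes K),\qquad \pi(a)=\Ad(W_{23}\tilde\omega_{23})(\delta(a)\otimes1).
$$
In \cite{BNS} it is denoted by $\eta^\omega\delta$.

\begin{definition}[\cite{BNS}]
The deformation $A_\omega\subset M(A\otimes K)$ is the C$^*$-algebra generated by the slices $(\iota\otimes\iota\otimes\varphi)\pi(a)$, for $a\in A$ and $\varphi\in K^*$.
\end{definition}

The two results to be proved are the following.

\begin{theorem}[{\cite[Theorem~2.3]{BNS}}]\label{tspan}
We have $A_\omega=[(\iota\otimes\iota\otimes\varphi)\pi(A)]$.
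\end{theorem}

\begin{theorem}[{\cite[Theorem~2.4]{BNS}}]\label{tdual}
Let $U=W\tilde\omega(1\otimes u)$, where $u(g)=\overline{\omega(g^{-1},g)\omega(e,e)}$. Then $\Ad U_{23}$ maps $A\rtimes_\delta\hat G\rtimes_{\hat\delta,\omega}G$ isomorphically onto $A_\omega\otimes K$.
\end{theorem}

The cocycle identity is needed only in the next lemma.

\begin{lemma}\label{lkernel}
We have $UCU^*=1\otimes K$.
\end{lemma}

\begin{proof}
By definition $(U\xi)(s,t)=\omega(t^{-1}s,s^{-1})u(s^{-1}t)\xi(s,s^{-1}t)$. Identity~\eqref{ecocycle} for the triple $(t^{-1}s,s^{-1},t)$ reads
$$
\omega(t^{-1}s,s^{-1})\omega(t^{-1},t)=\omega(t^{-1}s,s^{-1}t)\omega(s^{-1},t),
$$
and therefore
$$
(U\xi)(s,t)=u(t)\omega(s^{-1},t)\xi(s,s^{-1}t).
$$
Take $f,h\in C_c(G)$ and $\xi\in C_c(G\times G)$. Using \eqref{ecocycle} for $(s^{-1},t,g)$ and then substituting $r=tg$, we get
\begin{align*}
(U\Delta(f)(1\otimes R_h)\xi)(s,t)
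&=u(t)f(t)\int_G h(g)\,\omega(s^{-1},t)\,\omega(s^{-1}t,g)\,\xi(s,s^{-1}tg)\,dg\\
&=u(t)f(t)\int_G h(g)\,\omega(t,g)\,\omega(s^{-1},tg)\,\xi(s,s^{-1}tg)\,dg\\
&=\int_G k_{f,h}(t,r)\,(U\xi)(s,r)\,dr,
\end{align*}
where
$$
k_{f,h}(t,r)=u(t)\overline{u(r)}\,\omega(t,t^{-1}r)\,f(t)h(t^{-1}r).
$$
Thus $U\Delta(f)(1\otimes R_h)U^*=1\otimes T_{f,h}$, where $T_{f,h}$ is the integral operator with kernel $k_{f,h}$. This kernel is $W(f\otimes h)$ times a fixed function of modulus one, so these kernels span a dense subspace of $L^2(G\times G)$. Hence the operators $T_{f,h}$ are Hilbert--Schmidt and span a dense subspace of the Hilbert--Schmidt class. Their norm closed span is therefore $K$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{tspan} and~\ref{tdual}]
Write $D$ for the double crossed product, and put
$$
\K=1\otimes1\otimes K,\qquad S=[(\iota\otimes\iota\otimes\varphi)\pi(A)].
$$
Applying $\hat\delta$ to Lemma~\ref{lswap}, we see that inside a closed span $\delta(A)\otimes1$ can be moved past $1\otimes\Delta(C_0(G))$. It also commutes with $1\otimes1\otimes R$. So by~\eqref{edouble},
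$$
D=[(\delta(A)\otimes1)(1\otimes C)]=[(1\otimes C)(\delta(A)\otimes1)].
$$
Conjugation by $U_{23}$ takes $\delta(a)\otimes1$ to $\pi(a)$, since $u$ acts on the third leg only. By Lemma~\ref{lkernel} it takes $1\otimes C$ onto $\K$. Hence $U_{23}DU_{23}^*=[\pi(A)\K]=[\K\pi(A)]$. Multiplying the last equality by $\K$ on the right, we obtain
\begin{equation}\label{emain}
U_{23}DU_{23}^*=[\pi(A)\K]=[\K\pi(A)]=[\K\pi(A)\K].
\end{equation}

For the rank one operators $e_{\xi,\zeta}=(\cdot\,,\zeta)\xi$, the functionals $\varphi_{\xi,\zeta}=(\cdot\,\xi,\zeta)$ and any bounded operator $x$ we have
\begin{equation}\label{erank}
(1\otimes1\otimes e_{\xi',\zeta})\,x\,(1\otimes1\otimes e_{\xi,\zeta'})
=(\iota\otimes\iota\otimes\varphi_{\xi,\zeta})(x)\otimes e_{\xi',\zeta'}.
\end{equation}
These operators and functionals span dense subspaces of $K$ and $K^*$, so $[\K\pi(A)\K]=S\otimes K$. Thus all the spaces in \eqref{emain} are equal to $S\otimes K$, and consequently
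$$
(S\otimes K)(S\otimes K)\subset[\K\pi(A)\pi(A)\K]\subset S\otimes K.
$$
Slicing the last leg gives $SS\subset S$. Since $S$ is closed and self-adjoint, it is a C$^*$-algebra. Therefore $S=A_\omega$, which is Theorem~\ref{tspan}, and now \eqref{emain} is Theorem~\ref{tdual}.
\end{proof}

\bigskip

\section{Deformation of subspaces}

The derivation of \eqref{emain} used neither the product nor the involution of $A$, so it gives a little more than was claimed. For any closed subspace $X\subset A$ put $X_\omega=[(\iota\otimes\iota\otimes\varphi)\pi(X)]$.

\begin{proposition}
If $X,Y\subset A$ are invariant subspaces, then $\Ad U_{23}$ maps the space $[(\delta(X)\otimes1)(1\otimes C)]$ onto $X_\omega\otimes K$, and
$$
[X_\omega Y_\omega]=[XY]_\omega.
$$
In particular, invariant subalgebras of $A$, self-adjoint or not, deform to subalgebras of $A_\omega$, and invariant ideals deform to ideals.
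\end{proposition}

\begin{proof}
By \eqref{erank} we have $[\K\pi(Z)\K]=Z_\omega\otimes K$ for every closed subspace $Z\subset A$. The proof of \eqref{emain} applies verbatim to $X$ and to $Y$. This gives the first claim, as well as the equalities $X_\omega\otimes K=[\K\pi(X)]$ and $Y_\omega\otimes K=[\pi(Y)\K]$. It follows that
$$
[X_\omega Y_\omega]\otimes K=[\K\pi(X)\pi(Y)\K]=[XY]_\omega\otimes K,
$$
and it remains to slice the last leg.
\end{proof}

For discrete groups and the trivial cocycle, a duality theorem for non-self-adjoint algebras was obtained in \cite[Theorem~3.3]{BBD}.

\bigskip

\end{document}
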